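\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}
\renewcommand\proofname{\bf Proof}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\LARGE\bf The minimum $d$-dimensional algebraic connectivity of rigid graphs in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Fiedler (1973) showed that the path has the smallest algebraic connectivity among connected graphs of order $n$. Jord\'an and Tanigawa (2022) introduced the $d$-dimensional algebraic connectivity $a_d(G)$, which measures how stiff the best placement of a graph $G$ in $\R^d$ is. Lew, Nevo, Peled and Raz (2023) conjectured that Fiedler's theorem extends to every dimension: among graphs of order $n$ that are rigid in $\R^d$, the generalized path minimizes $a_d$, so that the minimum has order $n^{-2}$. We disprove this conjecture for every $d\geq 5$ by constructing minimally rigid graphs whose spectral gap is exponentially small in every placement. We also prove an exponential lower bound for all rigid graphs. Hence the minimum is $2^{-\Theta(n)}$ for each fixed $d\geq 5$.

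\section{Introduction}

A structure made of bars and joints can be rigid and still deform a great deal when the bar lengths change slightly. Often the fault lies in the positions of the joints, and a better placement of the same graph removes it. This paper asks how much stiffness a good placement can guarantee when we only know that the graph is rigid.

Let $G$ be a simple graph of order $n\geq d+1$, and let $p:V(G)\to\R^d$ be a \textit{placement}. Put $d_{uv}=(p(u)-p(v))/\|p(u)-p(v)\|$ if $p(u)\neq p(v)$, and $d_{uv}=0$ otherwise. The (normalized) \textit{rigidity matrix} $R(G,p)$ has one row for each edge and $d$ columns for each vertex. The row of $uv$ contains $d_{uv}$ in the columns of $u$, $d_{vu}$ in the columns of $v$, and zeros elsewhere. We call $p$ \textit{generic} if its $dn$ coordinates are algebraically independent over $\mathbb{Q}$. Throughout, let
$$D=\binom{d+1}{2}.$$
By a theorem of Asimow and Roth \cite{AR}, $G$ is \textit{rigid} in $\R^d$ if and only if $R(G,p)$ has rank $dn-D$ for some, and then every, generic $p$. A rigid graph with exactly $dn-D$ edges is \textit{minimally rigid}.

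Write $\lambda_i(M)$ for the $i$-th smallest eigenvalue of a symmetric matrix $M$. The \textit{stiffness matrix} is $L(G,p)=R(G,p)^TR(G,p)$, and the \textit{$d$-dimensional algebraic connectivity} of $G$ is
$$a_d(G)=\sup_{p}\lambda_{D+1}(L(G,p)).$$
It is positive exactly when $G$ is rigid in $\R^d$, and $a_1(G)$ is the usual algebraic connectivity $\mu(G)$.

In 1973, Fiedler \cite{Fiedler} proved that $\mu(G)\geq\mu(P_n)=2-2\cos(\pi/n)$ for every connected graph $G$ of order $n$. Eigenvalues have more recently been used to study rigidity. Cioab\u{a}, Dewar and Gu \cite{CDG} gave conditions on $\mu(G)$ that force rigidity in the plane. Fan, Huang and Lin \cite{FHL} gave conditions on the adjacency spectral radius, and found the minimally rigid graph in $\R^2$ that maximizes it. In 2022, Jord\'an and Tanigawa \cite{JT} introduced $a_d(G)$ and applied it to the rigidity of random subgraphs. The inequality $a_d(G)\leq\mu(G)$ was proved for all $d$ in \cite{LNPR2,PMGA}, and bounds for complete and complete bipartite graphs appear in \cite{LNPR1,LNPR2,JL}. Lew, Nevo, Peled and Raz \cite{LNPR2} showed that the largest value of $a_d$ on minimally rigid graphs other than $K_2$ and $K_3$ is $1$. The opposite extreme is the higher-dimensional form of Fiedler's theorem.

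\begin{prob}\label{prob1}
How small can $a_d(G)$ be if $G$ has order $n$ and is rigid in $\R^d$?
\end{prob}

The \textit{generalized path} $P_{n,d}$ has vertex set $\{1,\ldots,n\}$, with $i$ and $j$ adjacent when $1\leq|i-j|\leq d$. It is minimally rigid in $\R^d$. Lew, Nevo, Peled and Raz proved that $a_d(P_{n,d})=\Theta(n^{-2})$ for fixed $d$, and proposed the following answer.

\begin{conj}(See \cite{LNPR2})\label{conj1}
If a graph $G$ of order $n$ is rigid in $\R^d$, then $a_d(G)\geq a_d(P_{n,d})$.
\end{conj}

The lower bounds closest to this conjecture are those of \cite{LNPR2} and of Krivelevich, Lew and Michaeli \cite{KLM}. They give $a_d(G)=\Omega(n^{-2})$ whenever $G$ has a so-called rigid partition. By a theorem of Crapo \cite{Crapo}, every graph that is rigid in $\R^2$ has one, so the conjectured order of magnitude is correct in the plane. Our first result shows that from dimension five on there is no polynomial lower bound at all.

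\begin{thm}\label{thm1}
Let $d\geq 5$ and $n\geq 800d^3$. Then there is a graph $G$ of order $n$ that is minimally rigid in $\R^d$ and satisfies
$$a_d(G)\leq 8(d+1)\,2^{-n/(800d^3)}.$$
\end{thm}

The decay cannot be faster than exponential.

\begin{thm}\label{thm2}
Let $d\geq 1$, and let $G$ be a graph of order $n\geq d+1$ that is rigid in $\R^d$. Then $a_d(G)\geq(32d)^{-dn}$.
\end{thm}

Together, these bounds answer Problem \ref{prob1} for $d\geq5$ up to the constant in the exponent.

\begin{thm}\label{thm3}
Let $d\geq 5$ be fixed. The minimum of $a_d(G)$ over all graphs $G$ of order $n$ that are rigid in $\R^d$ is $2^{-\Theta(n)}$. In particular, Conjecture \ref{conj1} is false for all sufficiently large $n$.
\end{thm}

We do not decide the conjectured inequality for $d\in\{2,3,4\}$, nor the order of the minimum for $d\in\{3,4\}$.

Fan, Huang and Lin \cite{FHL} bound an eigenvalue of a minimally rigid graph through its exact number of edges. For the stiffness matrix, this count enters in two ways. It fixes the trace, which leads to Theorem \ref{thm2}. It also makes the rigidity matrix square once a rigid subgraph is held fixed, so that an approximate dependence among the rows gives a small eigenvalue.

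The non-rigid extremal graphs of \cite{FHL} consist of one dense block tied to another by too few edges. We also tie dense blocks loosely to a fixed base, and determine exactly which forces they transmit. With complete bipartite blocks, this allows us to intersect lines in a plane. We use the projective form of statics \cite{CW} and the description of stresses of complete bipartite frameworks due to Bolker and Roth \cite{BR}. Doing arithmetic by intersecting lines goes back to von Staudt \cite{Staudt}, and Goodman, Pollack and Sturmfels \cite{GPS} used it to force extreme ratios in every realization of a point configuration.

\section{Proof of Theorem \ref{thm1}}

\begin{lem}(See \cite[Lemma 2.4]{LNPR1})\label{lem:inj}
The supremum defining $a_d(G)$ is unchanged if it is taken over injective placements only.
\end{lem}

The matrix $L(G,p)$ is continuous on the set of injective placements, and generic placements are dense in this set. So it is enough to consider generic placements.

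In this section, $d\geq5$ and $p$ is always generic. For a vertex $v$, let $\hat v=(p(v),1)\in\R^{d+1}$, regarded as a column vector. Any $d+1$ of these vectors are linearly independent. Angle brackets denote linear span. Fix a set $B=\{b_1,\ldots,b_{d+2}\}$ of \textit{base vertices}, and put
$$W=\langle\hat b_1,\hat b_2,\hat b_3\rangle,\qquad W'=\langle\hat b_4,\ldots,\hat b_{d+2}\rangle .$$
Vertices outside $B$ are called \textit{inner}. Note that $\hat v\notin W$ for every inner vertex $v$.

A \textit{branch} is a graph $H$ that contains $B$ as an independent set and has a distinguished inner vertex $r$, its \textit{root}. Let $|H|$ be the number of its inner vertices. For a weighting $\omega\in\R^{E(H)}$ and a vertex $v$, put
$$f_\omega(v)=\sum_{w:\,vw\in E(H)}\omega_{vw}\hat w .$$
We say that $\omega$ is \textit{balanced} at $v$ if $f_\omega(v)\in\langle\hat v\rangle$. The linear map $(z,t)\mapsto z-tp(v)$ from $\R^d\times\R$ to $\R^d$ has kernel $\langle\hat v\rangle$, and it sends $f_\omega(v)$ to
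\begin{equation}\label{eq:force}
\sum_{w:\,vw\in E(H)}\omega_{vw}\,(p(w)-p(v)).
\end{equation}
Thus $\omega$ is balanced at $v$ if and only if the force (\ref{eq:force}) is zero.

Let $S(H)$ be the space of weightings that are balanced at every inner vertex other than $r$. We say that $H$ \textit{represents} a subspace $U$ of $\R^{d+1}$ if the linear map
$$S(H)\to\R^{d+1}/\langle\hat r\rangle,\qquad \omega\mapsto f_\omega(r)+\langle\hat r\rangle$$
is injective and has image $(U+\langle\hat r\rangle)/\langle\hat r\rangle$. Injectivity means that only the zero weighting is balanced at all inner vertices.

For $I\subseteq\{1,\ldots,d+2\}$ with $|I|\leq d$, the \textit{star on $I$} is the branch whose only inner vertex is the root, joined to the vertices $b_i$ with $i\in I$. By linear independence, it represents $\langle\hat b_i:i\in I\rangle$. The next two lemmas produce sums and intersections.

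\begin{lem}\label{lem:sum}
Let $H_1,H_2$ be branches with the same root $r$ and no other common inner vertex. Suppose that they represent subspaces $U_1,U_2\subseteq W$ with $U_1\cap U_2=\{0\}$. Then they are edge-disjoint, and $H_1\cup H_2$ represents $U_1+U_2$.
\end{lem}

\begin{proof}
Since $\hat r\notin W$, the sum $U_1+U_2+\langle\hat r\rangle$ is direct. A common edge would have the form $rb_i$. The weighting supported on this edge would lie in both $S(H_1)$ and $S(H_2)$, giving $\hat b_i\in(U_1+\langle\hat r\rangle)\cap(U_2+\langle\hat r\rangle)=\langle\hat r\rangle$, a contradiction. Hence $S(H_1\cup H_2)=S(H_1)\oplus S(H_2)$, and the assertion follows because the sum above is direct.
\end{proof}

Let $H_1,\ldots,H_d$ be branches with pairwise disjoint sets of inner vertices and with roots $v_1,\ldots,v_d$. Choose a vertex $v_{d+1}$ and a subspace $U_{d+1}$ in one of the following two ways.
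\begin{itemize}
\item[(a)] Let $v_{d+1}=b_4$ and $U_{d+1}=\R^{d+1}$.
\item[(b)] Let $v_{d+1}$ be the root of a new star on $\{4,\ldots,d+2\}$, and let $U_{d+1}=W'+\langle\hat v_{d+1}\rangle$.
\end{itemize}
Add new inner vertices $v_0,w_1,\ldots,w_{d+1}$ and all edges $v_iw_j$ with $0\leq i\leq d+1$ and $1\leq j\leq d+1$. We call the resulting branch, rooted at $v_0$, the \textit{composition} of $H_1,\ldots,H_d$ of type (a) or (b), respectively.

\begin{lem}\label{lem:meet}
If $H_i$ represents a subspace $U_i\subseteq W$ for $1\leq i\leq d$, then the composition $H$ of either type represents $U=U_1\cap\cdots\cap U_{d+1}$.
\end{lem}

\begin{proof}
Up to a scalar, there is exactly one nontrivial relation $\sum_{i=0}^{d+1}\gamma_i\hat v_i=0$, and all $\gamma_i$ are nonzero. Let $\omega\in S(H)$. Write $\omega_{ij}$ for the weight of $v_iw_j$, and put $g_i=\sum_{j}\omega_{ij}\hat w_j$.

Balance at $w_j$ gives $\sum_i\omega_{ij}\hat v_i=\beta_j\hat w_j$ for some $\beta_j\in\R$. Computing $\sum_{i,j}\omega_{ij}\hat w_j\hat v_i^T$ in two ways, we obtain
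\begin{equation}\label{eq:tensor}
\sum_{i=0}^{d+1}g_i\hat v_i^T=\sum_{j=1}^{d+1}\beta_j\hat w_j\hat w_j^T .
\end{equation}
For $1\leq i\leq d$, the restriction of $\omega$ to $H_i$ lies in $S(H_i)$. Balance at $v_i$ therefore gives
\begin{equation}\label{eq:gi}
g_i=u_i+\alpha_i\hat v_i\quad\mbox{for some $u_i\in U_i$ and $\alpha_i\in\R$.}
\end{equation}

{\flushleft\bf Claim.} All $\alpha_i$ and $\beta_j$ are zero.

Let $\xi$ be a linear form vanishing on $W$, and let $\eta$ be a linear form vanishing at $\hat v_0$ and $\hat v_{d+1}$. Apply $\xi$ on the left of (\ref{eq:tensor}) and $\eta$ on the right. By (\ref{eq:gi}), the quadratic form $q=\xi\eta$ satisfies
\begin{equation}\label{eq:quad}
\sum_{i=1}^{d}\alpha_i\,q(\hat v_i)-\sum_{j=1}^{d+1}\beta_j\,q(\hat w_j)=0 .
\end{equation}
Extend $\hat b_1,\hat b_2,\hat b_3,\hat v_0,\hat v_{d+1}$ to a basis of $\R^{d+1}$ by standard unit vectors, and let $z_1,\ldots,z_{d+1}$ be the dual basis. The forms $z_i$ have coefficients in the field $K$ generated over $\mathbb{Q}$ by the coordinates of these five vertices. We may take $\xi=z_i$ with $i\notin\{1,2,3\}$ and $\eta=z_j$ with $j\notin\{4,5\}$. So (\ref{eq:quad}) holds for every quadratic monomial in $z_1,\ldots,z_{d+1}$, except possibly the six in $z_1,z_2,z_3$ and the three in $z_4,z_5$. Since $d\geq5$, we have
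$$\binom{d+2}{2}-9\geq 2d+1,$$
and we can choose $2d+1$ distinct monomials $q_1,\ldots,q_{2d+1}$ that satisfy (\ref{eq:quad}).

A nonzero quadratic form cannot vanish at all points $(x,1)$, so the functions $x\mapsto q_s(x,1)$ on $\R^d$ are linearly independent. Hence $\det\big(q_s(x_t,1)\big)_{s,t=1}^{2d+1}$ is a nonzero polynomial over $K$ in the coordinates of $x_1,\ldots,x_{2d+1}$. The coordinates of $v_1,\ldots,v_d,w_1,\ldots,w_{d+1}$ are algebraically independent over $K$, so this determinant does not vanish at these points. Thus the system (\ref{eq:quad}) has only the zero solution, which proves the claim.

\medskip
Now (\ref{eq:tensor}) reads $\sum_ig_i\hat v_i^T=0$. Each row of this equation is a linear relation among the $\hat v_i$. Hence there is $\phi\in\R^{d+1}$ such that $g_i=\gamma_i\phi$ for all $i$. By (\ref{eq:gi}) and the claim, $\phi\in U_i$ for $1\leq i\leq d$. Also $\phi\in U_{d+1}$: this is trivial for type (a), and follows from balance at $v_{d+1}$ for type (b). Therefore $f_\omega(v_0)=g_0=\gamma_0\phi\in U$.

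Suppose that $\omega$ is also balanced at $v_0$. Then $\phi\in W\cap\langle\hat v_0\rangle=\{0\}$, so all $g_i$ vanish. Since the $\hat w_j$ form a basis, all $\omega_{ij}$ vanish. The restriction of $\omega$ to each $H_i$, and to the star in type (b), is then balanced at the root as well, and so it is zero. This proves injectivity.

Conversely, let $\phi\in U$. Write $\phi=\sum_j\kappa_j\hat w_j$ and put $\omega_{ij}=\gamma_i\kappa_j$. These weights are balanced at each $w_j$, and $g_i=\gamma_i\phi$. For $1\leq i\leq d$, extend them to $H_i$ by a weighting $\omega'\in S(H_i)$ with $f_{\omega'}(v_i)\in-\gamma_i\phi+\langle\hat v_i\rangle$. For type (b), do the same on the star at $v_{d+1}$, which is possible because $\phi\in W'+\langle\hat v_{d+1}\rangle$. We obtain $\omega\in S(H)$ with $f_\omega(v_0)=\gamma_0\phi$, as required.
\end{proof}

Next we introduce coordinates in $W$. Write $\hat b_{d+2}=\sum_{i=1}^{d+1}c_i\hat b_i$. The $c_i$ are the barycentric coordinates of $p(b_{d+2})$, and they are rational functions of $p$ over $\mathbb{Q}$. As $p(b_{d+2})$ ranges over $\R^d$, the triple $(c_1,c_2,c_3)$ takes every value in $\R^3$. So for generic $p$, the numbers $c_1,c_2,c_3$ are linearly independent over $\mathbb{Q}$.

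Put $e_i=c_i\hat b_i$ for $i=1,2,3$. For a nonzero integer triple $(s_1,s_2,s_3)$, we call the subspace
$$[s_1:s_2:s_3]=\langle s_1e_1+s_2e_2+s_3e_3\rangle$$
a \textit{point}. Its generator has last coordinate $s_1c_1+s_2c_2+s_3c_3\neq0$. Hence it equals $\langle(x,1)\rangle$ for a unique $x$ in the affine plane $\Pi\subset\R^d$ through $p(b_1),p(b_2),p(b_3)$. We identify the point with $x$, and measure all distances and angles in $\R^d$. Since $W\cap W'$ has dimension one and contains $e_1+e_2+e_3$, we have
\begin{equation}\label{eq:unit}
W\cap W'=[1:1:1].
\end{equation}
For distinct points $P,Q$, let $PQ$ denote the subspace $P+Q$, which corresponds to the line through them. We shall use the points
$$X=[1:0:0],\quad Y=[0:1:0],\quad Z_t=[t:1:0],\quad C_{ij}=[i:j:1],$$
where $t$ is a positive integer, $i\in\{0,1\}$ and $j\in\{0,1,2\}$. A \textit{branch for} a point $[s_1:s_2:s_3]$ is a branch that represents it for every generic placement and whose root has degree at most $d+1$.

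\begin{lem}\label{lem:points}
For each of the six points $C_{ij}$ there is a branch with at most $30d$ inner vertices. For every $k\geq0$ there is a branch for $Z_{2^k}$ with at most $10d+44dk$ inner vertices.
\end{lem}

\begin{proof}
Each time a branch is used below, we take a new copy of its inner vertices. Suppose that $H$ and $H'$ represent subspaces $U,U'\subseteq W$. Let $H\wedge H'$ be the composition of type (a) of $H$, $H'$ and $d-2$ stars on $\{1,2,3\}$. By Lemma \ref{lem:meet}, it represents $U\cap U'$. Its root has degree $d+1$, and
$$|H\wedge H'|=|H|+|H'|+2d .$$

The stars on $\{1\}$, $\{2\}$ and $\{3\}$ are branches for $X$, $Y$ and $C_{00}$. The composition of type (b) of $d$ stars on $\{1,2,3\}$ has $2d+3$ inner vertices. It represents $W\cap(W'+\langle\hat z\rangle)$, where $z$ is its vertex $v_{d+1}$. Take two such branches $H,H'$, with corresponding vertices $z,z'$. The vectors $\hat b_4,\ldots,\hat b_{d+2},\hat z,\hat z'$ are linearly independent, so
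$$(W'+\langle\hat z\rangle)\cap(W'+\langle\hat z'\rangle)=W'.$$
By (\ref{eq:unit}), $H\wedge H'$ is a branch for $C_{11}$. It has $6d+6$ inner vertices.

Now let $H_1,\ldots,H_4$ be branches for points $Q_1,\ldots,Q_4$, where $Q_1Q_2$ and $Q_3Q_4$ are distinct lines. Identify the roots of $H_1$ and $H_2$, and also those of $H_3$ and $H_4$. By Lemma \ref{lem:sum}, $(H_1\cup H_2)\wedge(H_3\cup H_4)$ is a branch for the point $Q_1Q_2\cap Q_3Q_4$. It has $\sum_i|H_i|+2d-2$ inner vertices. This gives the following branches in turn.
$$
\begin{array}{l|c}
\mbox{point}&\mbox{number of inner vertices}\\ \hline
C_{10}=C_{00}X\cap C_{11}Y&8d+7\\
C_{01}=C_{00}Y\cap C_{11}X&8d+7\\
Z_1=C_{00}C_{11}\cap XY&8d+7\\
C_{12}=C_{01}Z_1\cap C_{11}Y&24d+19\\
C_{02}=C_{12}X\cap C_{00}Y&26d+20
\end{array}
$$
Finally, for $Q=[2t:2:1]$ we have
$$Q=C_{00}Z_t\cap C_{02}X\quad\mbox{and}\quad Z_{2t}=C_{01}Q\cap XY .$$
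These two steps use the branch for $Z_t$ only once, and they add $(28d+20)+(10d+7)=38d+27$ inner vertices. As $d\geq5$, we have $26d+20\leq30d$, $8d+7\leq10d$ and $38d+27\leq44d$. The lemma follows by induction on $k$.
\end{proof}

For a positive integer $N$, let $\mathcal{T}_N$ consist of the following nine triples:
$$\{C_{0j},C_{1j},Z_N\}\quad(0\leq j\leq2),\qquad\{C_{ij},C_{ij'},Z_1\}\quad(0\leq i\leq1,\ 0\leq j<j'\leq2).$$
The line $C_{0j}C_{1j}$ meets $XY$ only in $X$, and the line $C_{ij}C_{ij'}$ meets $XY$ only in $Y$. So none of these triples is collinear. However, one of them is always nearly collinear.

\begin{lem}\label{lem:flat}
For every generic placement of $B$, some triple in $\mathcal{T}_N$ forms a triangle in $\Pi$ in which each angle has sine at most $2N^{-1/2}$.
\end{lem}

\begin{proof}
Let $C$ be any of the six points $C_{ij}$. The cross-ratio of the four lines from $C$ to $X,Y,Z_N,Z_1$ can be computed either from sines or from homogeneous coordinates. Taking determinants in the basis $e_1,e_2,e_3$, we get
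$$\frac{\sin\angle XCZ_N\cdot\sin\angle YCZ_1}{\sin\angle YCZ_N\cdot\sin\angle XCZ_1}
=\left|\frac{\det(C,X,Z_N)\det(C,Y,Z_1)}{\det(C,Y,Z_N)\det(C,X,Z_1)}\right|=\frac1N .$$
Hence $C$ satisfies at least one of the inequalities
$$\mbox{(i)}\ \ \sin\angle XCZ_N\leq N^{-1/2},\qquad\mbox{(ii)}\ \ \sin\angle YCZ_1\leq N^{-1/2}.$$

{\flushleft\bf Case 1.} At least four of the six points satisfy (i).

Two of them, say $C$ and $C'$, have the same second index. Then $C,C',X$ are collinear. So the angles of the triangle $CC'Z_N$ at $C$ and at $C'$ have sine at most $N^{-1/2}$.

{\flushleft\bf Case 2.} At most three of the six points satisfy (i).

At least three points satisfy (ii), and two of these, say $C$ and $C'$, have the same first index. Then $C,C',Y$ are collinear. So the angles of the triangle $CC'Z_1$ at $C$ and at $C'$ have sine at most $N^{-1/2}$.

\medskip
In both cases, if $\theta$ and $\theta'$ are these two angles, then the third angle has sine $\sin(\theta+\theta')\leq\sin\theta+\sin\theta'\leq2N^{-1/2}$.
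\end{proof}

The directions to the vertices of such a triangle are nearly dependent from every viewpoint.

\begin{lem}\label{lem:gram}
Let $x_1x_2x_3$ be a triangle in $\R^d$ in which each angle has sine at most $2N^{-1/2}$, and let $y$ lie outside its plane. Put $\nu_i=(x_i-y)/\|x_i-y\|$. Then there is a unit vector $(t_1,t_2,t_3)$ such that
$$\|t_1\nu_1+t_2\nu_2+t_3\nu_3\|^2\leq4N^{-1/3}.$$
\end{lem}

\begin{proof}
We may assume that $x_1$ is a vertex nearest to $y$. Let $\theta$ be the angle at $x_1$, and let $h$ be the distance from $y$ to the plane. The parallelepiped spanned by the vectors $x_i-y$ has volume $h\|x_2-x_1\|\|x_3-x_1\|\sin\theta$. Here $h\leq\|x_1-y\|$, and $\|x_i-x_1\|\leq2\|x_i-y\|$ for $i=2,3$. So $\nu_1,\nu_2,\nu_3$ span a volume of at most $4\sin\theta\leq8N^{-1/2}$. Their Gram matrix thus has determinant at most $64/N$, and its least eigenvalue is at most $4N^{-1/3}$. Take a corresponding unit eigenvector.
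\end{proof}

We can now assemble the graph.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Put $k=\lfloor n/(260d^3)\rfloor-2\geq1$ and $N=2^k$. For $\tau\in\mathcal{T}_N$, take the branches for its three points given by Lemma \ref{lem:points}, and identify their roots. Call the resulting branch $J_\tau$. Since $\tau$ is not collinear, two applications of Lemma \ref{lem:sum} show that the three branches are edge-disjoint and that $J_\tau$ represents $W$. Moreover,
$$|J_\tau|\leq70d+44dk\leq44d(k+2).$$
Take $D+1$ copies of each of the nine branches $J_\tau$, any two of which share only $B$. Since $D+1\leq\frac{16}{25}d^2$ for $d\geq5$, their union has at most
$$d+2+9(D+1)\cdot44d(k+2)\leq260d^3(k+2)\leq n$$
vertices. Add isolated inner vertices to obtain a graph $G_0$ of order $n$.

For a graph $F$ on $V(G_0)$ with no edge inside $B$, let $R_0(F,p)$ be obtained from $R(F,p)$ by deleting the columns of the base vertices. It has $d(n-d-2)$ columns. To a weighting $\omega$ we associate the vector $\sigma$ given by
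\begin{equation}\label{eq:sigma}
\sigma_{uv}=-\omega_{uv}\|p(u)-p(v)\| .
\end{equation}
Then the block of $R_0(F,p)^T\sigma$ at an inner vertex $v$ is exactly the force (\ref{eq:force}).

A weighting of $G_0$ that is balanced at all inner vertices vanishes on each copy of each $J_\tau$, because $J_\tau$ represents $W$. So the rows of $R_0(G_0,p)$ are linearly independent. On the other hand, the rows corresponding to all pairs $vb_i$, with $v$ inner and $1\leq i\leq d$, span $\R^{d(n-d-2)}$. By adding some of these pairs to $G_0$, we obtain a graph $G_1$ for which
$$M=R_0(G_1,p)$$
is square and nonsingular. This property does not depend on the choice of the generic placement $p$. Let $G$ be obtained from $G_1$ by adding all edges inside $B$ except one.

{\flushleft\bf Claim 1.} $G$ is minimally rigid in $\R^d$.

The graph $G[B]$ consists of $K_{d+1}$ and one vertex of degree $d$, so its $d(d+2)-D$ rows are linearly independent. These rows vanish in the columns of the inner vertices. Since $M$ is nonsingular, all rows of $R(G,p)$ are linearly independent. Their number is $d(d+2)-D+d(n-d-2)=dn-D$, as required.

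\medskip
Now fix any generic placement $p$ of $G$, and put $\varepsilon=4(d+1)N^{-1/3}$. Let $\tau$ be the triple given by Lemma \ref{lem:flat}, with points $x_1,x_2,x_3\in\Pi$.

{\flushleft\bf Claim 2.} For each copy $J$ of $J_\tau$ there is a nonzero vector $\sigma\in\R^{E(G_1)}$, supported on $E(J)$, such that $M^T\sigma$ is supported on the block of the root of $J$ and $\|M^T\sigma\|^2\leq\varepsilon\|\sigma\|^2$.

Let $H_1,H_2,H_3$ be the three branches forming $J$, and let $r$ be their root. Put $y=p(r)\notin\Pi$, and take $\nu_i$ and $t_i$ from Lemma \ref{lem:gram}. Since $H_i$ represents $\langle(x_i,1)\rangle$, there is $\omega^{(i)}\in S(H_i)$ with
$$f_{\omega^{(i)}}(r)\in\frac{(x_i,1)}{\|x_i-y\|}+\langle\hat r\rangle .$$
Its force (\ref{eq:force}) at $r$ is $\nu_i$. Let $\sigma^{(i)}$ be the vector associated to $\omega^{(i)}$ by (\ref{eq:sigma}), extended by zero to $E(G_1)$. Then $M^T\sigma^{(i)}$ equals $\nu_i$ at $r$ and vanishes elsewhere. Since $r$ has degree at most $d+1$ in $H_i$,
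$$1=\|\nu_i\|\leq\sum_{w:\,rw\in E(H_i)}|\sigma^{(i)}_{rw}|\leq\sqrt{d+1}\,\|\sigma^{(i)}\| .$$
The three vectors $\sigma^{(i)}$ have disjoint supports. Hence $\sigma=\sum_it_i\sigma^{(i)}$ satisfies $\|\sigma\|^2\geq1/(d+1)$, while
$$\|M^T\sigma\|^2=\|t_1\nu_1+t_2\nu_2+t_3\nu_3\|^2\leq4N^{-1/3}.$$
This proves Claim 2.

\medskip
Apply Claim 2 to the $D+1$ copies of $J_\tau$. The resulting vectors have pairwise disjoint supports, and so do their images under $M^T$. Thus $\|M^T\sigma\|^2\leq\varepsilon\|\sigma\|^2$ holds on a subspace of dimension $D+1$. By the Courant--Fischer theorem, $\lambda_{D+1}(MM^T)\leq\varepsilon$.

As $M$ is square, $M^TM$ and $MM^T$ have the same spectrum. Also, $M^TM$ is the principal submatrix of $L(G,p)$ indexed by the inner vertices. Cauchy interlacing gives
$$\lambda_{D+1}(L(G,p))\leq\lambda_{D+1}(M^TM)\leq\varepsilon .$$
This holds for every generic $p$. By Lemma \ref{lem:inj} and the inequality $k\geq n/(260d^3)-3$, we conclude that
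$$a_d(G)\leq4(d+1)\,2^{-k/3}\leq8(d+1)\,2^{-n/(800d^3)} .\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We need a standard Chebyshev-type estimate, whose short proof we include.

\begin{lem}\label{lem:poly}
Let $F(x_1,\ldots,x_s)$ be a nonzero homogeneous polynomial with integer coefficients. Then $|F(x)|\geq1$ for some $x\in[-2,2]^s$.
\end{lem}

\begin{proof}
Let $c\prod_ix_i^{k_i}$ be a nonzero term of $F$, and substitute $x_i=z_i+z_i^{-1}$. A monomial $\prod_ix_i^{l_i}$ of $F$ contributes to the coefficient of $\prod_iz_i^{k_i}$ only if $l_i\geq k_i$ for all $i$. By homogeneity, this forces $l_i=k_i$ for all $i$, so the coefficient is $c$. Therefore $c$ is the average of $F\cdot\prod_iz_i^{-k_i}$ over the torus $|z_1|=\cdots=|z_s|=1$. On this torus each $x_i$ lies in $[-2,2]$, and at some point of it $|F|\geq|c|\geq1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
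Adding an edge adds a positive semidefinite matrix to $L(G,p)$. So we may assume that $G$ is minimally rigid, with $m=dn-D$ edges. For any placement $p$, the matrix $R=R(G,p)$ has $m$ rows and $m+D$ columns, and hence
\begin{equation}\label{eq:dual}
\lambda_{D+1}(L(G,p))=\lambda_1(RR^T).
\end{equation}

Multiply the row of each edge $uv$ by $\|p(u)-p(v)\|$. The entries of the new matrix are linear forms with integer coefficients in the coordinates of $p$. Since $G$ is rigid, one of its $m\times m$ minors is a nonzero homogeneous polynomial $F$. By Lemma \ref{lem:poly}, we can choose $p:V(G)\to[-2,2]^d$ with $|F(p)|\geq1$. For this placement, every edge has positive length, and its squared length is at most $16d$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:det}
\det(RR^T)\geq\frac{F(p)^2}{\prod_{uv\in E(G)}\|p(u)-p(v)\|^2}\geq(16d)^{-m}.
\end{equation}
Each row of $R$ has squared norm $2$, so $RR^T$ has trace $2m$. If $m\geq2$, the inequality of arithmetic and geometric means yields
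\begin{equation}\label{eq:amgm}
\prod_{i=2}^{m}\lambda_i(RR^T)\leq\Big(\frac{2m}{m-1}\Big)^{m-1}<2^{m+1}.
\end{equation}
If $m=1$, the product is empty and is also less than $2^{m+1}$. From (\ref{eq:dual}), (\ref{eq:det}), (\ref{eq:amgm}) and $m\leq dn-1$, we get
$$a_d(G)\geq\lambda_1(RR^T)\geq\tfrac12(32d)^{-m}\geq(32d)^{-dn}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm3}}

For disjoint vertex sets $A$ and $A'$, let $G(A,A')$ be the graph on $A\cup A'$ formed by the edges of $G$ between $A$ and $A'$. We use the convention $\mu(K_1)=\infty$.

\begin{lem}(See \cite{LNPR2})\label{lem:partition}
Let $d\geq2$, and let $A_1,\ldots,A_d$ be a partition of $V(G)$ into nonempty sets. Then
$$a_d(G)\geq\min\Big\{\min_{i}\mu(G[A_i]),\ \min_{i<j}\tfrac12\mu(G(A_i,A_j))\Big\}.$$
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
The estimate $2^{-\Theta(n)}$ follows from Theorems \ref{thm1} and \ref{thm2}. To compare with $P_{n,d}$, partition its vertices into residue classes modulo $d$. Every graph that appears in Lemma \ref{lem:partition} is then a path with at most $n$ vertices. Hence
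$$a_d(P_{n,d})\geq1-\cos\frac{\pi}{n}=2\sin^2\frac{\pi}{2n}\geq\frac{2}{n^2}.$$
For all sufficiently large $n$, this exceeds $8(d+1)2^{-n/(800d^3)}$. The rigid graph $G$ of Theorem \ref{thm1} then satisfies $a_d(G)<a_d(P_{n,d})$.
\end{proof}

\end{document}
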